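# Sharp Dynamical Phase Coexistence in Monitored Quantum East Circuits at Every Measurement Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The measurement records of kinetically constrained quantum circuits contain large active and inactive regions. For the monitored Floquet-quantum East circuit, the underlying first-order transition has been proved for projective measurements, where the dynamics is classical, and observed numerically for weaker ones. We prove it for every nonzero measurement strength and determine its finite-size scaling. A single line tension $\Sigma>0$ fixes the crossover field, $s^*\simeq 2\Sigma/(L\sin^2\gamma)$, the probability of every reduced activity, and the cost of long inactive clusters. We also prove a perimeter law for clusters of all sizes. The main tool is a bound on the powers of the tilted quantum channel, which replaces the variational principle of reversible classical dynamics.

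**Introduction.—** In kinetically constrained models, a trivial stationary state can hide a first-order transition between active and inactive trajectories [1]. Its origin is that an empty region can be invaded only through its boundary, so keeping it inactive costs a surface term.

For the classical continuous-time East chain, Bodineau and Toninelli analyzed this transition at counting fields of order $1/L$ [2]. They proved that the free energy is linear below one threshold and constant above a second. They conjectured that the thresholds coincide, which simulations support [3,4]. A related signature is the perimeter scaling of inactive space-time clusters [5], known exactly in classical Floquet-East circuits [6,7].

For quantum dynamics, the evidence comes mainly from tensor networks [8,9] and from a recent experiment [10]. The work closest to ours is that of Cech, du Buisson, De Fazio, Carollo and Lesanovsky [11], who introduced East circuits with a tunable measurement strength $\gamma$. They proved the transition at the classical point $\gamma=\pi/2$. For $\gamma<\pi/2$ they gave numerical evidence, which becomes harder to obtain as $\gamma$ decreases.

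In this work, we prove the transition for all $0<\gamma\le\pi/2$. We also show that these circuits obey the single-threshold scaling that Ref. [2] proposed for classical chains, and that the same constant governs inactive clusters. Complete proofs are in the Supplemental Material.

**Monitored quantum dynamics.—** We use the model of Ref. [11]. A chain of $L$ qubits evolves under the gates
$$u_{i-1,i}=e^{-i\omega n_{i-1}\sigma_i^x},\qquad n=|1\rangle\langle1|,\qquad n_0=1 .$$
One timestep applies $U=U_oU_e$, where $U_e$ contains the gates with odd target $i$ and $U_o$ those with even target. Every qubit is then measured with Kraus operators
$$K_{0,i}=\mathbb 1+(\cos\gamma-1)n_i,\qquad K_{1,i}=-i(\sin\gamma)\, n_i .$$
We call the outcome $k_i(t)=1$ a click. The initial state is the stationary state $\mathbb 1/2^L$. Throughout,
$$0<\gamma\le\pi/2,\qquad \sin2\omega\ne0 .$$
At the excluded angles the gates only permute basis states, up to phases.

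**Dynamical phase diagram.—** Let $A_{L,T}=\sum_{i,t}k_i(t)$ be the number of clicks in $T$ steps, and define
$$\mathcal Z_{L,T}(s)=\langle e^{-sA_{L,T}}\rangle,\qquad \theta_{L,T}(s)=\frac{\log\mathcal Z_{L,T}(s)}{LT},\qquad a_{L,T}(s)=-\theta_{L,T}'(s).$$
The typical activity density is $a_{L,T}(0)=\bar a:=\tfrac12\sin^2\gamma$. We also write $\Sigma_+=-\log(\sin^2\gamma\cos^2\omega)$.

**Theorem 1.** *There is a constant $\Sigma=\Sigma(\gamma,\omega)\in(0,\Sigma_+]$ with the following properties.*

*(a) For every fixed $s>0$, both $\theta_{L,T}(s)$ and $a_{L,T}(s)$ tend to zero as $L,T\to\infty$.*

*(b) Let $L\to\infty$ and $T/L\to\infty$; the limit $T\to\infty$ may be taken first. Then, for every real $\lambda$,*
$$L\,\theta_{L,T}(\lambda/L)\longrightarrow\max\{-\bar a\lambda,\,-\Sigma\}.\tag{1}$$
*In particular, $a_{L,T}(\lambda/L)$ tends to $\bar a$ for $\lambda<\lambda_c:=\Sigma/\bar a$, and to $0$ for $\lambda>\lambda_c$.*

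*(c) In the same limit, followed by $\delta\downarrow0$, for every $u\in[0,1]$,*
$$\frac1T\log\mathrm{Prob}\left(\left|\frac{A_{L,T}}{LT}-u\bar a\right|\le\delta\right)\longrightarrow-\Sigma\,(1-u).\tag{2}$$

In (c), the upper and lower limits in $L,T$ both approach the stated value as $\delta\downarrow0$.

Part (a) is the discontinuity at $s=0$. Part (b) shows that the whole drop of the activity occurs in a window of width $o(1/L)$. If $s^*$ is the field at which $a_{L,T}$ crosses any fixed level in $(0,\bar a)$, then
$$Ls^*\longrightarrow\frac{2\Sigma}{\sin^2\gamma}.\tag{3}$$
This is new also at $\gamma=\pi/2$, where the guide $L^{-3/2}$ drawn in Ref. [11] therefore cannot describe the drop at large $L$. Equation (2) is a Maxwell construction: the cheapest strategy, to leading order, is to stay inactive for a fraction $1-u$ of the time.

The obstacle to (a) is that a missing click does not empty a qubit. However, a weak measurement summed over its outcomes contains a projection onto $|0\rangle$ with positive weight, and one such site blocks the drive.

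Part (b) needs more. The tilted channel is not self-adjoint, so a slowly decaying trial state need not produce a large eigenvalue. We show that the circuit can imitate its own time reversal at a cost polynomial in $L$. Its powers then exceed those of its spectral radius by at most a polynomial factor, and trial states can be used after all.

**Statistics of inactive clusters.—** Let $p_{\ell\times\tau}$ be the probability of no click on the sites $z+1,\dots,z+\ell$ during $\tau$ consecutive steps. Set $F_{\ell\times\tau}=-\log p_{\ell\times\tau}$.

**Theorem 2.** *(a) There is $C=C(\gamma,\omega)$ such that, for all $z,\ell,\tau\ge1$ and $L\ge z+\ell$,*
$$(\ell+\tau)/C\le F_{\ell\times\tau}\le(\ell+1)\log2+\Sigma_+\tau .\tag{4}$$
*(b) Let $L\to\infty$ with $z,\ell\ge\epsilon L$ for a fixed $\epsilon>0$, with $\tau/L\to\infty$ and $\log\tau=o(L^{1/3})$. Then*
$$F_{\ell\times\tau}/\tau\longrightarrow\Sigma .\tag{5}$$

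Equations (3) and (5) link the two diagnostics of Ref. [11]. The cost per timestep of a long inactive cluster, a property of unbiased records, determines the crossover field of the biased ensemble.

**Outlook.—** Dynamical phase coexistence survives arbitrarily weak monitoring, and a single constant describes it. We characterize this constant as a limit and bound it, but do not compute it. Its behavior as $\gamma\to0$ and the rate of convergence in Eq. (1) are not determined here.

---

# SUPPLEMENTAL MATERIAL

## I. Tilted channel and hidden projections

In this section, we fix notation and prove Theorem 1(a).

Matrices are regarded as vectors with inner product $\langle X,Y\rangle=\mathrm{Tr}\,X^\dagger Y$. All norms and adjoints of maps refer to this product. Put $e=\mathbb 1/2^{L/2}$ and $v=|0\dots0\rangle\langle0\dots0|$.

If $P$ projects a set of sites onto $|0\rangle$, we call $X\mapsto PXP$ the *vacuum projector* of that set. We say that the set is *empty* in matrices belonging to its range. For completely positive (CP) maps, $\Psi\preceq\Phi$ means that $\Phi-\Psi$ is CP. This order is preserved by compositions and tensor products.

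We use three standard facts.

**(F1)** The norm of a CP map $\Phi$ is attained at some $X\ge0$. Hence $\Psi\preceq\Phi$ implies $\|\Psi\|\le\|\Phi\|$. Indeed, Hermitian and anti-Hermitian parts contribute separately to squared norms. For Hermitian $X=X_+-X_-$, passing to $X_++X_-$ cannot decrease $\|\Phi X\|$, because $\langle\Phi X_+,\Phi X_-\rangle\ge0$.

**(F2)** The spectral radius of a positive map is an eigenvalue with a positive semidefinite eigenvector [12].

**(F3)** On functions on $\{0,1\}^N$, the classical East operator $\sum_{i=1}^Nn_{i-1}(1-\sigma_i^x)/2$, with $n_0=1$, has the constants as its kernel. Its spectral gap is at least some $g\in(0,1]$ independent of $N$ [13].

Let $D(x,y)$ be the one-site map that fixes $|0\rangle\langle0|$, multiplies the off-diagonal entries by $x$, and multiplies $|1\rangle\langle1|$ by $y$. It is CP when $y\ge x^2$. Put $c=\cos\gamma$ and $\mathcal UX=UXU^\dagger$. With site-dependent counting fields $s_i$, the tilted channel is
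$$\mathcal E_s=\Big[\bigotimes_iD(c,b_i)\Big]\mathcal U,\qquad b_i=c^2+e^{-s_i}(1-c^2).$$
For a uniform field, $\mathcal Z_{L,T}(s)=\langle e,\mathcal E_s^Te\rangle$. The choice $s_i=\infty$ selects records with no click at site $i$. We write $r$ for the spectral radius of $\mathcal E_s$.

For finite $s_i$, put $q_i=1-c^2/b_i>0$. The matrix $\begin{pmatrix}1-q_i&c\\c&b_i\end{pmatrix}$ is positive semidefinite, so
$$D(c,b_i)\succeq q_i\,D(0,0).\tag{S1}$$
Here $D(0,0)$ is the projection onto $|0\rangle$, and $q_i=\sin^2\gamma$ at zero field.

Apply (S1) at site 1. Its projector commutes with $U_o$, so
$$\mathcal E_sv\ge(q_1\cos^2\omega)\,v .\tag{S2}$$
For a uniform $s\ge0$, this gives $2^{-L}(q_1\cos^2\omega)^T\le\mathcal Z_{L,T}(s)\le1$. Hence $\theta_{L,T}(s)\to0$. Since $\theta_{L,T}$ is convex, its derivative tends to zero at every $s>0$. This proves Theorem 1(a).

From now on, fields are called *admissible* if either all $s_i\in[0,\log2]$, or all $s_i=\lambda/L$ with a fixed $\lambda<0$. For such fields, $b_i\ge(1+c^2)/2\ge c$, and (S2) gives
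$$r\ge r_0:=\tfrac12\sin^2\gamma\cos^2\omega .$$
We take $L\ge2$. Constants $C$ may change from line to line and depend only on $\gamma$, $\omega$ and the fixed $\lambda$.

## II. Defects and relaxation of the average state

In this section, we show that the channel produces states with a bounded mean number of local defects.

### Symmetric form of the circuit

Let $\mathcal U_e$ and $\mathcal U_o$ denote conjugation by the two layers. For admissible fields, define
$$d=\bigotimes_iD(c^{1/4},1),\qquad W=\bigotimes_iD(1,b_i^{1/2}),$$
$$\mathcal A=d\,\mathcal U_e\,d,\qquad \mathcal B=d\,\mathcal U_o\,d,\qquad M=W\mathcal BW\mathcal A .$$
The map $dW$ is CP because $b_i\ge c$. Hence $M$ is CP.

The factors of $d$ and $W$ on odd sites commute with $\mathcal U_o$, and those on even sites commute with $\mathcal U_e$. Therefore $M=S'\mathcal US$, where
$$S=d_{\rm odd}\,(d^3W)_{\rm even},\qquad S'=(d^3W^2)_{\rm odd}\,(dW)_{\rm even}.$$
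Since $\mathcal E_s=d^4W^2\mathcal U=SS'\mathcal U$, we get
$$\mathcal E_s^{t}=SM^{t-1}S'\mathcal U\qquad(t\ge1).\tag{S3}$$
In particular, $M$ has spectral radius $r$. The norms of $W$, $S$ and $S'$ are at most $C$.

### Local projectors

The layer $\mathcal A$ is a tensor product of channels $\alpha_j$ on the cells $\{1\},\{2,3\},\dots$. Likewise $\mathcal B$ factorizes over $\{1,2\},\{3,4\},\dots$. A leftover last site forms a cell without a gate.

For a two-site cell, let $\Pi_j$ be the orthogonal projector onto
$$\mathrm{span}\{|00\rangle\langle00|,\ |01\rangle\langle01|,\ |1\rangle\langle1|\otimes\mathbb 1\}.$$
For the cell $\{1\}$, let $\Pi_j$ project onto $\mathbb 1$. For a cell without a gate, let it project onto the diagonal matrices.

Both $\alpha_j$ and $\alpha_j^\dagger$ fix the range of $\Pi_j$ pointwise. Conversely, $\|\alpha_jX\|=\|X\|$ forces $X$ to be diagonal before and after the gate. As $\sin2\omega\ne0$, this forces $X=\Pi_jX$. By compactness there is $\kappa\in(0,1)$ such that, in both layers,
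$$\alpha_j\Pi_j=\Pi_j\alpha_j=\Pi_j,\qquad\|\alpha_j(1-\Pi_j)\|\le\kappa .\tag{S4}$$

Let $N_{\mathcal A}$ and $N_{\mathcal B}$ be the sums of $1-\Pi_j$ over the cells of each layer, and let $H=N_{\mathcal A}+N_{\mathcal B}$. For an interval $I$ of at least two sites, let $H_I$ be the sum over two-site cells contained in $I$. Let $P_I$ project onto its kernel. Then
$$H\ge g\,(1-|e\rangle\langle e|),\qquad H_I\ge g\,(1-P_I).\tag{S5}$$

To see this, group the basis matrices $|x\rangle\langle y|$ by the set of sites where $x$ and $y$ differ. Each $\Pi_j$ preserves these sectors and vanishes on those in which its cell contains such a site. Thus $H\ge1$ on off-diagonal sectors, while on the diagonal sector $H$ is the operator in (F3).

Similarly, $H_I\ge1$ unless all sites of $I$ are diagonal. In the diagonal case, $H_I$ conserves the position of the leftmost 1 in $I$ and acts as the operator in (F3) to its right. This proves (S5). It also shows that, in a basis of $\ker H_I$, either $I$ is empty or all its sites beyond the leftmost 1 carry the identity matrix.

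### Counting defects

**Lemma 1.** *For admissible fields,*
$$\langle MX,HMX\rangle\le C\|X\|^2,\qquad\langle SX,HSX\rangle\le C\big(\langle X,HX\rangle+\|X\|^2\big).$$
*At zero field, $\langle MX,HMX\rangle\le C(\|X\|^2-\|MX\|^2)$.*

*Proof.* We adapt the argument for the detectability lemma in Ref. [14]. Write $|X|_{\mathcal A}^2=\langle X,N_{\mathcal A}X\rangle$, and similarly for $\mathcal B$. By (S4),
$$|\mathcal AX|_{\mathcal A}^2\le\langle X,N_{\mathcal A}\kappa^{2N_{\mathcal A}}X\rangle\le C\langle X,(1-\kappa^{2N_{\mathcal A}})X\rangle\le C(\|X\|^2-\|\mathcal AX\|^2).\tag{S6}$$
The same holds for $\mathcal B$.

Now let $R$ be a tensor product of local maps. Write $R=R_j'R_j''$, where $R_j'$ collects the factors that meet cell $j$. Since $R_j''$ commutes with $\Pi_j$,
$$\|(1-\Pi_j)RX\|\le\|R_j''\|\,\|(1-\Pi_j)X\|+\|R_j''(R_j'-1)X\|.\tag{S7}$$

First take $R=\mathcal B$, with $j$ a cell of $\mathcal A$. It meets at most two cells $k,k'$ of $\mathcal B$, and $R_j'-1$ vanishes on the range of $\Pi_k\Pi_{k'}$. The square of the last term in (S7) is therefore at most
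$$4\big\langle X,\kappa^{2\max(N_{\mathcal B}-2,\,0)}(2-\Pi_k-\Pi_{k'})X\big\rangle .$$
Each $k$ occurs for at most two values of $j$. Summing and arguing as in (S6), we obtain
$$|\mathcal BX|_{\mathcal A}^2\le2|X|_{\mathcal A}^2+C(\|X\|^2-\|\mathcal BX\|^2).\tag{S8}$$
Equations (S6) and (S8) prove the zero-field statement.

Next let $R$ be a product of one-site factors of $d$, or of $W$. It is diagonal in the basis $|x\rangle\langle y|$. On a given basis matrix, let $x_j$ be the eigenvalue contributed by cell $j$ of a fixed layer. Either all $x_j\in[0,1]$, or all $x_j\ge1$ with $\prod_jx_j\le C$. In both cases,
$$\sum_j(1-x_j)^2\prod_{k\ne j}x_k^2\le C.$$
So (S7) gives $|RX|_{\mathcal A}\le C(|X|_{\mathcal A}+\|X\|)$, and likewise for $\mathcal B$. This proves the bound for $S$. Together with (S6) and (S8), applied successively to the factors of $M$, it proves the bound for $M$. ∎

At zero field, $M$ preserves $e^\perp$. For $X\perp e$, Lemma 1 and (S5) give $g\|MX\|^2\le C(\|X\|^2-\|MX\|^2)$. By (S3), there is a $\Gamma>0$, independent of $L$, with
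$$\big\|\mathcal E_0^t-|e\rangle\langle e|\big\|\le e^{-\Gamma(t-1)} .\tag{S9}$$

## III. Time reversal and powers of the tilted channel

In this section, we compare the norm of $\mathcal E_s^t$ with $r^t$.

Let $\mathcal J$ be conjugation by $\bigotimes_i\sigma_i^z$. It changes $\omega$ to $-\omega$ and commutes with $d$ and $W$. Thus $\mathcal A^\dagger=\mathcal J\mathcal A\mathcal J$, and the same holds for $W\mathcal BW$. It follows that $\mathcal AM^{2t}=\mathcal J(M^\dagger)^t\mathcal J\mathcal AM^t$, or
$$\langle\mathcal JX,\mathcal AM^{2t}X\rangle=\langle Y,\mathcal J\mathcal AY\rangle,\qquad Y=M^tX .\tag{S10}$$
The next lemma bounds the right-hand side from below.

**Lemma 2.** *If $Y\ge0$, $\|Y\|=1$ and $\langle Y,N_{\mathcal A}Y\rangle\le E$, then $\langle Y,\mathcal J\mathcal AY\rangle\ge\frac14L^{-CE}$.*

*Proof.* Write $\mathcal J\mathcal A=\bigotimes_jh_j$. Each $h_j$ is CP and self-adjoint. By (S4), it equals 1 on the range of $\Pi_j$, and its other eigenvalues lie in $[-\kappa,\kappa]$.

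On a cell, let $\Delta$ be complete dephasing. Then $d\succeq(1-c^{1/4})^2\Delta$ and $\Delta\succeq\frac14\mathrm{Id}$. The diagonal entries of the gate are $1$ or $\cos\omega$, so $\Delta\,\mathcal U_e\,\Delta\succeq\cos^2\omega\,\Delta$ on the cell. Since $\mathcal J\Delta=\Delta$, we conclude that
$$h_j\succeq\varepsilon\,\mathrm{Id},\qquad\varepsilon=\tfrac14(1-c^{1/4})^4\cos^2\omega .\tag{S11}$$

Consider the analytic function
$$f(\zeta)=\Big\langle Y,\bigotimes_j\frac{h_j+\zeta}{1+\zeta}\,Y\Big\rangle,\qquad f(0)=\langle Y,\mathcal J\mathcal AY\rangle .$$
It has three properties.

1. Put $\eta=(1-\kappa)/2$. For $\mu\in[-\kappa,1]$ and $\mathrm{Re}\,\zeta\ge-\eta$,
$$|1+\zeta|^2-|\mu+\zeta|^2=(1-\mu)(1+\mu+2\,\mathrm{Re}\,\zeta)\ge0 .$$
Hence $|f|\le1$ on this half-plane.

2. Since $(\mu+2)/3\ge1/3$, Jensen's inequality gives $f(2)\ge\langle Y,3^{-N_{\mathcal A}}Y\rangle\ge3^{-E}$.

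3. For a set $J$ of cells, $Y\ge0$ and (S11) imply
$$0\le\Big\langle Y,\bigotimes_{j\notin J}h_j\,Y\Big\rangle\le\varepsilon^{-|J|}f(0).$$
Expanding the product in $f$, for $|\zeta|\le\varepsilon/(2L)$ we get
$$|f(\zeta)|\le f(0)\Big(\frac{1+|\zeta|/\varepsilon}{1-|\zeta|}\Big)^L\le4f(0).$$

The map $\xi=\zeta/(\zeta+2\eta)$ sends the half-plane to the unit disc, and sends $\zeta=2$ to $1/(1+\eta)$. The disc $|\xi|\le\varepsilon/(4L)$ corresponds to points with $|\zeta|\le\varepsilon/(2L)$. Hadamard's three-circle theorem now gives
$$3^{-E}\le[4f(0)]^{\vartheta},\qquad\vartheta=\frac{\log(1+\eta)}{\log(4L/\varepsilon)} .$$
This is the claim. ∎

**Proposition 3.** *For admissible fields and all $t\ge0$,*
$$\|\mathcal E_s^t\|\le L^Cr^t .\tag{S12}$$

*Proof.* Fix $\rho>r$. The supremum $\mu=\sup_{t\ge0}\|M^t\|/\rho^t$ is attained. If it is attained at $t=0$, then $\mu=1$.

Otherwise, take a maximizing $t\ge1$. By (F1), choose a unit vector $X\ge0$ such that $Y=M^tX$ has norm $\mu\rho^t$. Lemma 1 gives
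$$\langle Y,N_{\mathcal A}Y\rangle\le C\|M^{t-1}X\|^2\le C\mu^2\rho^{2t-2}\le Cr_0^{-2}\|Y\|^2 .$$
By (S10) and Lemma 2,
$$\mu\rho^{2t}\ge\|M^{2t}\|\ge\langle Y,\mathcal J\mathcal AY\rangle\ge L^{-C}\mu^2\rho^{2t}.$$
Hence $\mu\le L^C$, with $C$ independent of $\rho$. Let $\rho\downarrow r$ and use (S3). ∎

A unit eigenvector $X\ge0$ from (F2) satisfies $X\le\mathbb 1$. So $\mathrm{Tr}\,\mathcal E_s^T\mathbb 1\ge\langle X,\mathcal E_s^TX\rangle=r^T$. For uniform admissible fields, we therefore have
$$2^{-L}r^T\le\mathcal Z_{L,T}(s)\le L^Cr^T .\tag{S13}$$

## IV. The cost of an active–inactive front

In this section, we construct $\Sigma$. All fields here lie in $[0,\infty]$.

### Light-cone bounds

For $z\ge0$, define
$$G_t(z)=\sup\big\{\|(\mathcal E_0^\dagger)^tX\|:\ \|X\|=1,\ \text{all sites }i>z\text{ are empty in }X\big\}.$$
A gate with an empty control acts trivially. Each layer therefore extends the nonempty region by at most one site, and only to the right. Consequently $G_t(z)$ is the same in every chain of length at least $z+2t$, and we evaluate it in such a chain. It is nondecreasing in $z$, and
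$$e^{-\Sigma_+t}\le G_t(z)\le e^{-\Gamma(t-1)} .\tag{S14}$$
The lower bound follows from (S2) with $X=v$. For the upper bound, use (S9) and let the chain length diverge, so that $\langle e,X\rangle\to0$.

Suppose that $z+2t\le L$ and that $s_i\le\sigma$ for $i\le z+2t$. Empty sites cannot click, so at most $t(z+2t)$ clicks occur in the Kraus expansion of $(\mathcal E_s^\dagger)^tX$. Taking the optimal $X\ge0$ gives
$$\|\mathcal E_s^t\|\ge e^{-\sigma t(z+2t)}\,G_t(z).\tag{S15}$$

For bounds in the other direction, put $\kappa_0=(1+c^2)/2<1$. If $s_i\ge\log2$, then $c,b_i\le\kappa_0$. Thus the measurement damps every nonempty basis matrix at site $i$ by a factor at most $\kappa_0$.

**Lemma 4.** *Let $V$ be the vacuum projector of a block of $2t$ consecutive sites. Then*
$$\|V\mathcal E_s^t\|\le G_t(L).$$
*Suppose also that $s_i\ge\log2$ everywhere to the right of the block, and let $V'$ be the vacuum projector of any set of sites there. Then*
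$$\|V(1-V')\mathcal E_s^t\|\le\kappa_0^t\,G_t(L).$$

*Proof.* We pass to adjoints. Let the block be $\{z+1,\dots,z+2t\}$. If it starts empty, its last site is still empty before each of the $2t$ layers. The gate leaving the block therefore always acts trivially.

On the range of $V$, the map $(\mathcal E_s^\dagger)^t$ thus factorizes. The left factor acts on $\{1,\dots,z+2t\}$. Since $\mathcal E_s^\dagger\preceq\mathcal E_0^\dagger$, (F1) bounds its norm on these inputs by $G_t(z)\le G_t(L)$.

The right factor is an undriven circuit and a contraction. It fixes its vacuum and preserves the orthogonal complement of that vacuum. Under the additional assumption, every timestep has norm at most $\kappa_0$ on this complement. On the range of $1-V'$, the right part of the input lies in this complement. ∎

Put $m=\lceil t(1+\Sigma_+/\log\kappa_0^{-1})\rceil=O(t)$. By (S14), $\kappa_0^m\le\kappa_0^tG_t(L)$.

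**Lemma 5.** *If $s_i\ge\log2$ on an interval of at least $2tm$ sites, then*
$$\|\mathcal E_s^t\|\le(m+1)\,G_t(L).\tag{S16}$$
*If also $s_i\ge\log2$ everywhere to its right, and $V'$ is the vacuum projector of a set of sites there, then*
$$\|(1-V')\mathcal E_s^t\|\le(m+1)\,\kappa_0^t\,G_t(L).\tag{S17}$$

*Proof.* Choose $m$ disjoint blocks of $2t$ sites in the interval, with vacuum projectors $V_1,\dots,V_m$. Insert
$$1=\prod_{j}(1-V_j)+\sum_jV_j\prod_{k<j}(1-V_k)$$
to the left of $\mathcal E_s^t$. In the first term, at least $m$ sites of the interval are nonempty. The final measurement layer therefore bounds this term by $\kappa_0^m$. Lemma 4 bounds each of the other $m$ terms. ∎

### Existence of the line tension

**Proposition 6.** *There is $\Sigma\in[\Gamma,\Sigma_+]$ such that*
$$\frac1t\log G_t(z)\to-\Sigma\qquad\text{whenever}\quad z\to\infty,\quad\frac t{\log z}\to\infty,\quad t\le z^{1/3}.\tag{S18}$$

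*Proof.* Take a chain of length $L$ with field $0$ on the first $\lfloor L/2\rfloor$ sites and $\log2$ on the rest. Let $R_L\in[\log r_0,0]$ be the logarithm of its spectral radius.

For large $z$ and $1\le t\le z^{1/3}$, we have $2tm\le z/2$. Apply (S16) to the chain of length $z$. Apply (S15) with $\sigma=0$, and then (S12), to a chain of length $L\ge4z$. This gives
$$R_z-\frac{\log(m+1)}t\le\frac{\log G_t(z)}t\le R_L+\frac{C\log L}t .\tag{S19}$$
With $t=\lfloor z^{1/3}\rfloor$, we obtain
$$R_L\ge R_z-Cz^{-1/3}\log z\qquad\text{for }4z\le L\le16z .$$

Any $L\ge4z$ can be reached through $z,4z,\dots,4^jz,L$, with the last ratio in $[4,16)$. The errors sum to $O(z^{-1/3}\log z)$. Hence $\liminf_LR_L\ge\limsup_zR_z$, and $R_L$ converges. Call its limit $-\Sigma$.

Equation (S19) with $L=4z$ proves (S18), and (S14) gives the bounds on $\Sigma$. ∎

## V. Finite-size scaling of the activity

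In this section, we prove Theorem 1(b,c). Fix $\lambda$ and take the uniform field $s=\lambda/L$, which is admissible for large $L$. By (S13), Eq. (1) is equivalent to
$$\log r\to\max\{-\bar a\lambda,-\Sigma\}.\tag{S20}$$

### Lower bound

Jensen's inequality gives $\mathcal Z_{L,T}(\lambda/L)\ge e^{-\bar a\lambda T}$, so $\log r\ge-\bar a\lambda$. This suffices for $\lambda\le0$.

For $\lambda>0$, choose $z=\lfloor L^{1/2}\rfloor$ and $t=\lfloor z^{1/3}\rfloor$. By (S12), (S15) and (S18),
$$\log r\ge\frac{\log G_t(z)}t-\frac{\lambda(z+2t)}L-\frac{C\log L}t\longrightarrow-\Sigma .$$

### Upper bound

Let $X$ be a unit eigenvector of $\mathcal E_s$ with eigenvalue $r$. By (S3), $X=r^{-2}SMS'\mathcal UX$. Lemma 1 therefore gives
$$\langle X,HX\rangle\le C .\tag{S21}$$

Let $Q_i$ be the projector $Y\mapsto n_iYn_i$, and put $\bar Q=L^{-1}\sum_i\langle X,Q_iX\rangle$. We have $\mathcal E_s=W^2\mathcal E_0$ with $W^2=b^{\sum_iQ_i}$, where $b$ is the common value of the $b_i$. Hence $r\|W^{-2}X\|=\|\mathcal E_0X\|\le1$. Jensen's inequality and $\log b=-2\bar a\lambda/L+O(L^{-2})$ yield
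$$\log r\le L\bar Q\log b=-2\bar a\lambda\,\bar Q+O(1/L).\tag{S22}$$

We estimate $\bar Q$ by a local-equilibrium argument, in the spirit of Ref. [2]. Set $t=\lfloor L^{1/3}\rfloor$. For $i>2t$, let $I_i=\{i-2t,\dots,i\}$, and let $V_i$ be the vacuum projector of $I_i\setminus\{i\}$.

Consider a vector of $\ker H_{I_i}$ in which $I_i\setminus\{i\}$ is nonempty. By the description following (S5), site $i$ then carries the identity matrix. Therefore
$$P_{I_i}\,(Q_i-\tfrac12)(1-V_i)\,P_{I_i}=0 .$$
The middle operator has norm at most $1/2$, so (S5) gives
$$\big|\langle X,(Q_i-\tfrac12)(1-V_i)X\rangle\big|\le\|(1-P_{I_i})X\|\le\big(\langle X,H_{I_i}X\rangle/g\big)^{1/2}.$$
Each gate lies in at most $2t$ of the intervals. By (S21) and Cauchy–Schwarz, the average of the right-hand side over $i$ is $O(\sqrt{t/L})$.

Moreover, $\sum_iQ_iV_i\le L/(2t)$, because two such projectors at distance at most $2t$ are orthogonal. The first $2t$ sites contribute $O(t/L)$ to $\bar Q$. Altogether,
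$$\bar Q=\tfrac12(1-\bar V)+o(1),\qquad\bar V=\frac1L\sum_{i>2t}\|V_iX\|^2\ge0 .$$
Inserting this into (S22) gives
$$\log r\le-\bar a\lambda\,(1-\bar V)+o(1).\tag{S23}$$
For $\lambda\le0$, the right-hand side is at most $-\bar a\lambda+o(1)$, as required.

For $\lambda>0$, suppose that $\log r\ge-\Sigma+\delta$ along a subsequence, with $\delta>0$. Lemma 4 and (S18) give, uniformly in $i$,
$$\|V_iX\|=r^{-t}\|V_i\mathcal E_s^tX\|\le r^{-t}G_t(L)\le e^{-\delta t+o(t)} .$$
Thus $\bar V\to0$, and (S23) gives $\log r\le-\bar a\lambda+o(1)$ along that subsequence. This proves (S20).

Derivatives of convex functions converge wherever the limit is differentiable. This gives the limits of $a_{L,T}(\lambda/L)$ and completes Theorem 1(b). Equation (3) follows because $a_{L,T}$ is monotone.

### Maxwell construction

Chernoff's inequality at $\lambda_c$ gives
$$\mathrm{Prob}\big(A_{L,T}\le(u\bar a+\delta)LT\big)\le e^{\lambda_c(u\bar a+\delta)T}\mathcal Z_{L,T}(\lambda_c/L)=e^{[-\Sigma(1-u)+\lambda_c\delta+o(1)]T}.$$

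For the lower bound, split the time into $T_1=\lfloor(1-u)T\rfloor$ and $T_2=T-T_1$ steps, with activities $A_1$ and $A_2$. Choose $\lambda>\max(\lambda_c,3\Sigma/\delta)$. By (S13) and (S20),
$$\mathrm{Prob}(A_1\le\delta LT/3)\ge\mathcal Z_{L,T_1}(\lambda/L)-e^{-\lambda\delta T/3}\ge e^{-\Sigma(1-u)T-o(T)} .$$

Given any record of the first period, the conditional density matrix is at most $\mathbb 1$, which is $2^L$ times the stationary state. Fix $0<\lambda'<\lambda_c$. Chernoff's inequality at $\pm\lambda'$, with (S13) and (S20), bounds the conditional probability of $|A_2-\bar aLT_2|>\delta LT/3$ by
$$2^{L+1}e^{-\lambda'\delta T/3+o(T)}\to0 .$$
Combining the two periods proves Theorem 1(c). ∎

## VI. Probability of inactive space-time regions

In this section, we prove Theorem 2. By stationarity, we may start the cluster at the first timestep. Let $\Phi$ be the tilted channel with $s_i=\infty$ on the cluster and $s_i=0$ elsewhere. Then $p_{\ell\times\tau}=\langle e,\Phi^\tau e\rangle$.

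### Perimeter law

For a lower bound on $p_{\ell\times\tau}$, keep the part of the initial state in which the sites $z,\dots,z+\ell$ are empty. Its weight is $2^{-(\ell+1)}$. At each step, apply (S1) at site $z$, which lies outside the cluster.

The projector on $z$ commutes with every gate except $u_{z-1,z}$. Combined with that gate, it acts as $(\cos\omega)^{n_{z-1}}$. The sites $z,\dots,z+\ell$ thus stay empty, and each step retains at least a fraction $\sin^2\gamma\cos^2\omega$ of the trace. This proves the right inequality in Eq. (4).

For an upper bound, the first timestep alone gives $p_{\ell\times\tau}\le(1-\bar a)^\ell$. Next, impose the absence of clicks only at one cluster site $i$, and only at every $t_0$-th step. With $w=1-(\sin^2\gamma)Q_i$, we get
$$p_{\ell\times\tau}\le\|w\mathcal E_0^{t_0}\|^{\lfloor\tau/t_0\rfloor},\qquad\|w\mathcal E_0^{t_0}\|\le\sqrt{(1+c^4)/2}+e^{-\Gamma(t_0-1)},$$
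where we used (S9). The last expression is below 1 for a large fixed $t_0$. The two upper bounds together prove the left inequality in Eq. (4).

### Line tension

Under the assumptions of Theorem 2(b), put $z'=\lfloor z/4\rfloor$ and $t=\lfloor z'^{1/3}\rfloor$. Then $t$ is of order $L^{1/3}$, and $2tm=o(L)$. By (S18), both $G_t(z')$ and $G_t(L)$ equal $e^{-\Sigma t+o(t)}$.

Applying (S16) to the cluster gives
$$p_{\ell\times\tau}\le\|\Phi^t\|^{\lfloor\tau/t\rfloor}\le e^{-\Sigma\tau+o(\tau)} .$$

For the reverse bound, take the admissible fields $s_i=0$ for $i\le z/2$ and $s_i=\log2$ otherwise. By (S15) and (S12),
$$r^t\ge L^{-C}G_t(z')=e^{-\Sigma t+o(t)}.$$
Let $X\ge0$ be a unit eigenvector with eigenvalue $r$. Let $V':Y\mapsto PYP$ be the vacuum projector of the cluster. Applying (S17) to the interval $z/2<i\le z$ gives
$$\|(1-V')X\|\le r^{-t}(m+1)\kappa_0^tG_t(L)\le\kappa_0^te^{o(t)} .\tag{S24}$$

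Write $\mathcal E_s=\Phi'+\Phi''$, where $\Phi'$ collects the outcomes with no click in the cluster and $\Phi''$ collects the others. Both are CP, and $\Phi'\preceq\Phi$.

Let $P^\perp=\mathbb 1-P$. A click leaves a cluster site excited, so
$$0\le\Phi''X=P^\perp(\Phi''X)P^\perp\le r\,P^\perp XP^\perp .$$
Hence $\|\Phi''X\|\le r\|(1-V')X\|$. Now use the identity
$$\mathcal E_s^\tau-\Phi'^{\,\tau}=\sum_{j=1}^\tau\Phi'^{\,\tau-j}\,\Phi''\,\mathcal E_s^{j-1},$$
together with $\Phi'\preceq\mathcal E_s$, (F1) and (S12). We obtain
$$\langle X,\Phi'^{\,\tau}X\rangle\ge r^\tau\big(1-\tau L^C\|(1-V')X\|\big)\ge r^\tau/2$$
for large $L$, by (S24) and $\log\tau=o(t)$.

Finally, $0\le X\le\mathbb 1$ and $L=o(\tau)$ imply
$$p_{\ell\times\tau}\ge2^{-L}\langle X,\Phi'^{\,\tau}X\rangle\ge2^{-L-1}r^\tau\ge e^{-\Sigma\tau-o(\tau)} .$$
This proves Eq. (5). ∎
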